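# A short proof of bootstrap consistency for the smoothed MLE in the current status model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Groeneboom and Hendrickx on the smooth bootstrap for the smoothed maximum likelihood estimator (SMLE) in the current status model. It rests on one deterministic lemma, applied first to the original sample and then to the bootstrap sample. The argument also covers resampling from the unsmoothed MLE.

## 1. Introduction

In many survival studies the time $X$ at which an event occurs is never recorded. Each subject is examined once, at a random time $T$ independent of $X$, and the examination reveals only $\Delta=1_{\{X\le T\}}$. This is the current status model. Given $n$ independent copies of $(T,\Delta)$, the maximum likelihood estimator (MLE) $\hat F_n$ of the distribution function $F_0$ of $X$ maximizes
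$$
\sum_{i=1}^n\bigl[\Delta_i\log F(T_i)+(1-\Delta_i)\log\{1-F(T_i)\}\bigr]
$$
over distribution functions $F$. It converges at rate $n^{1/3}$, and its limit law is non-normal and involves unknown densities (Groeneboom and Wellner, 1992).

Banerjee and Wellner (2005) avoid estimating these densities by inverting a likelihood ratio test. Bootstrap intervals around the MLE require care. Resampling the pairs is inconsistent (Abrevaya and Huang, 2005). Redrawing the indicators from the MLE is also inconsistent, whereas redrawing them from a smooth estimate works (Sen and Xu, 2015).

Groeneboom and Hendrickx (2018) base their intervals on the SMLE, which is asymptotically normal at rate $n^{2/5}$ (Groeneboom, Jongbloed and Witte, 2010). Their main theorem says that the smooth bootstrap almost surely reproduces the centered normal limit. The proof derives an exponential tail bound for the inverse process of the bootstrap MLE, by peeling and martingale inequalities, and converts it into local $L_2$ bounds. It also uses a piecewise constant modification of the kernel, a bracketing entropy bound, and almost sure uniform convergence of the derivative of the SMLE. Related methods are used by Groeneboom and Hendrickx (2017) for the nonparametric bootstrap and by Groeneboom and Jongbloed (2023) for monotone regression.

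In this paper we prove the theorem without these tools, by bounding the gap between the cumulative sum diagram and its convex minorant. Bounds of this kind go back to Kiefer and Wolfowitz (1976); see Pal and Woodroofe (2006) for regression with unequally spaced design points. Their use for smoothed monotone estimators was suggested by Mammen (1991) and carried out by Wang and Woodroofe (2007) and Durot and Lopuhaä (2014). The last paper is the closest to ours in strategy. Its examples rely on a Gaussian embedding, and its authors note that their setting does not include current status data.

Two further ideas are borrowed. Our uniform bound for the MLE is the union bound argument for isotonic regression found in Yang and Barber (2019) and Mösching and Dümbgen (2020). Passing from a uniform rate to the spacing of the knots, and from there to the gap, has a precedent in the work of Dümbgen and Rufibach (2009) on log-concave densities. Our contribution is to put these ideas into a local, deterministic lemma whose first conclusion has the same form as its hypothesis. The lemma can therefore be applied twice, and nothing needs to be known about the derivative of the SMLE.

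The paper is arranged as follows. Section 2 states the theorem, explains the argument, and gives two variants. Section 3 contains some final comments. All proofs are in the Appendix (Section 4).

Besides the convex minorant description of the MLE, the proofs use the inequalities of Hoeffding and Dvoretzky–Kiefer–Wolfowitz, the Borel–Cantelli lemma and the Lindeberg central limit theorem.

## 2. The SMLE and its bootstrap in the current status model

We work under the assumptions of Groeneboom and Hendrickx (2018).

- $F_0$ has support $[0,M]$ and a density $f_0$ bounded away from zero there. The point $t$ lies in $(0,M)$, and $f_0$ has a continuous derivative at $t$.
- The distribution $G$ of $T$ has a density $g$ whose support contains $[0,M]$. On $[0,M]$, $g$ is bounded away from zero and has a bounded derivative.
- The kernel $K$ is a symmetric probability density with support $[-1,1]$, twice continuously differentiable on $\mathbb R$.

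In particular $0<F_0(t)<1$, and the tangent line $L$ of $F_0$ at $t$ has positive slope and satisfies
$$
L(u)=F_0(t)+f_0(t)(u-t),\qquad F_0(u)-L(u)=O\bigl((u-t)^2\bigr)\quad(u\to t). \tag{2.1}
$$

The observation times are almost surely distinct. Order them as $T_{(1)}<\dots<T_{(n)}$, with corresponding indicators $\Delta_{(j)}$. The cumulative sum diagram consists of the points $(j,\sum_{i\le j}\Delta_{(i)})$, $0\le j\le n$. The value $\hat F_n(T_{(j)})$ is the left slope at $j$ of its greatest convex minorant (Groeneboom and Wellner, 1992). As usual, $\hat F_n$ is extended to a right-continuous step function that vanishes to the left of $T_{(1)}$ and jumps only at observation times. Placing any leftover mass to the right of $T_{(n)}$ would not affect the proof of Theorem 2.1.

Write $K_h(u)=h^{-1}K(u/h)$ and $\mathbb K_h(u)=\int_{-\infty}^uK_h(x)\,dx$. If $F$ is bounded, nondecreasing and right-continuous with $F(-\infty)=0$, Fubini's theorem gives
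$$
\int\mathbb K_h(u-x)\,dF(x)=\int K_h(u-x)F(x)\,dx=:(K_h*F)(u). \tag{2.2}
$$
The SMLE is $\tilde F_{nh}=K_h*\hat F_n$. It is continuous and nondecreasing, with values in $[0,1]$.

### 2.1. The smooth bootstrap

Given the data, draw independent Bernoulli variables $\Delta_i^*$ with success probabilities $\tilde F_{nh}(T_i)$. Let $\hat F_n^*$ be the MLE computed from the pairs $(T_i,\Delta_i^*)$, and put $\tilde F_{nh}^*=K_h*\hat F_n^*$. The following result is Theorem 2.1 of Groeneboom and Hendrickx (2018), in the numbering of the arXiv version.

**Theorem 2.1.** *Suppose that $h\sim cn^{-1/5}$ with $c>0$, and put*
$$
\sigma^2=\frac{F_0(t)\{1-F_0(t)\}}{c\,g(t)}\int K(u)^2\,du .
$$
*For almost every sequence $(T_1,\Delta_1),(T_2,\Delta_2),\dots$, conditionally on the first $n$ observations,*
$$
n^{2/5}\Bigl\{\tilde F_{nh}^*(t)-\int\mathbb K_h(t-u)\,d\tilde F_{nh}(u)\Bigr\}\xrightarrow{\ \mathcal D\ }N(0,\sigma^2).
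$$

By (2.2), the expression in braces equals $K_h*(\hat F_n^*-\tilde F_{nh})(t)$.

### 2.2. Asymptotic behavior of the bootstrap MLE

Put $r=r_n=(n^{-1}\log n)^{1/3}$. For $h\sim cn^{-1/5}$ we have
$$
h^2=o(r),\qquad r=o(h),\qquad r^2/h=o(n^{-2/5}). \tag{2.3}
$$
Suppose that indicators are generated from a nondecreasing function that stays within $O(r)$ of $L$ on a window of width $O(h)$ around $t$. Lemma 4.1 shows that three things then happen with high probability.

1. The MLE also stays within $O(r)$ of $L$, on a smaller window.
2. Its flat pieces therefore have length $O(r)$, which makes the normalized cumulative residuals $O(r^2)$.
3. Its kernel average is therefore linear in the indicators, up to an error $O(r^2/h)$.

Smoothing leaves $L$ unchanged, so closeness to $L$ passes from $F_0$ to $\hat F_n$, then to $\tilde F_{nh}$, and then to $\hat F_n^*$. Since smoothness of $\tilde F_{nh}$ is never used, it can be omitted from this chain.

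**Theorem 2.2.** *Suppose that $h\sim cn^{-1/5}$, and draw the $\Delta_i^*$ with success probabilities $\hat F_n(T_i)$ instead. For almost every sequence of observations, conditionally on the first $n$ of them,*
$$
n^{2/5}\bigl\{\tilde F_{nh}^*(t)-\tilde F_{nh}(t)\bigr\}\xrightarrow{\ \mathcal D\ }N(0,\sigma^2).
$$

**Remark 2.1.** Groeneboom and Hendrickx conjecture in their introduction that resampling from the MLE can work for a suitable functional. Theorem 2.2 confirms this for the SMLE, in the same sense as Theorem 2.1. We are not aware of an earlier proof.

### 2.3. Boundary correction

For observation times in $[0,M]$, Groeneboom and Hendrickx also consider the reflected kernel
$$
\mathbb K_h^{bc}(u,x)=\mathbb K_h(u-x)+\mathbb K_h(u+x)-\mathbb K_h(2M-u-x)
$$
and the estimator $\tilde F_{nh}^{bc}(u)=\int_{[0,M]}\mathbb K_h^{bc}(u,x)\,d\hat F_n(x)$, $u\in[0,M]$.

**Corollary 2.1.** *Theorem 2.1 also holds if the $\Delta_i^*$ are drawn from $\tilde F_{nh}^{bc}$ and the expression in braces is replaced by*
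$$
\int_{[0,M]}\mathbb K_h^{bc}(t,x)\,d\bigl(\hat F_n^*-\tilde F_{nh}^{bc}\bigr)(x).
$$

## 3. Concluding remarks

The proof asks little of the function from which the indicators are drawn. It must be monotone and follow the tangent line near $t$ to within $O(r)$. The unsmoothed MLE already has this accuracy, which is why Theorems 2.1 and 2.2 have the same proof.

Both bootstrap limits are centered. Neither scheme reproduces the asymptotic bias of the SMLE, so that bias must still be handled separately when one constructs intervals for $F_0(t)$.

## 4. Appendix

### 4.1. Proof of Theorem 2.1

Throughout, $n$ is large. Let $W_k=[t-kh,t+kh]$, write $\|\cdot\|_{W_k}$ for the supremum norm on $W_k$, and write $V(\phi)$ for the total variation of $\phi$. Define
$$
\psi(u)=K_h(t-u)/g(u)\quad\text{on }W_1,\qquad \psi=0\quad\text{elsewhere}.
$$
This function is continuous, with $|\psi|=O(h^{-1})$ and $|\psi'|=O(h^{-2})$. Hence $V(\psi)=O(h^{-1})$ and $V(\psi^2)=O(h^{-2})$.

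Let $\phi$ be right-continuous, of bounded variation and zero outside $(t-h,t+h)$, and let $\mu$ be a finite signed measure. Integration by parts gives $\int\phi\,d\mu=-\int\mu((-\infty,u))\,d\phi(u)$, so
$$
\Bigl|\int\phi\,d\mu\Bigr|\le V(\phi)\sup_{u\in W_1}\bigl|\mu((-\infty,u])\bigr|. \tag{4.1}
$$

We need two events of high probability. Let $\mathbb G_n$ denote both the empirical measure of the $T_i$ and its distribution function. The Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990) states that $P(\sup|\mathbb G_n-G|>x)\le2e^{-2nx^2}$. Thus
$$
\sup_u|\mathbb G_n(u)-G(u)|\le r^{3/2} \tag{4.2}
$$
with probability at least $1-2n^{-2}$.

Next fix the $T_i$ and a function $F:\mathbb R\to[0,1]$. For $Y_1,\dots,Y_n\in\{0,1\}$, define the signed measure $\varepsilon(I)=n^{-1}\sum_{T_i\in I}\{Y_i-F(T_i)\}$. If the $Y_i$ are independent Bernoulli variables with means $F(T_i)$, then
$$
|\varepsilon(I)|\le r\,\mathbb G_n(I)+r^2\qquad\text{for all intervals }I\subset\mathbb R \tag{4.3}
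$$
with probability at least $1-2n^{-6}$. Indeed, a sum of $m$ independent Bernoulli variables deviates from its mean by more than $x$ with probability at most $2e^{-2x^2/m}$ (Hoeffding, 1963). For an interval containing $m\ge1$ observation times, take $x=mr+nr^2$. Then $x^2\ge4mnr^3=4m\log n$, so the probability is at most $2n^{-8}$. Intervals pick out at most $n^2$ nonempty sets of observation times, and a union bound gives the claim.

The following lemma involves no probability. It is proved in Section 4.3.

**Lemma 4.1.** *Fix $A>0$ and an integer $k\ge2$, and put $B=A+f_0(t)+1+2/g(t)$. There are constants $C$ and $n_0$, not depending on $F$, the $T_i$ or the $Y_i$, such that the following holds for $n\ge n_0$.*

*Let $F:\mathbb R\to[0,1]$ be nondecreasing and right-continuous, with $\|F-L\|_{W_{k+1}}\le Ar$. Let the pairs $(T_i,Y_i)$, with distinct $T_i$, satisfy (4.2) and (4.3). Then their MLE $\hat F$ satisfies*
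$$
\|\hat F-L\|_{W_k}\le Br, \tag{4.4}
$$
$$
\Bigl|K_h*(\hat F-F)(t)-\int\psi\,d\varepsilon\Bigr|\le C\,r^2/h. \tag{4.5}
$$

**Proof of Theorem 2.1.** *The original sample.* Given the $T_i$, the $\Delta_i$ are independent Bernoulli variables with means $F_0(T_i)$. By the Borel–Cantelli lemma, almost every sequence of observations satisfies (4.2) and (4.3), with $F=F_0$ and $Y_i=\Delta_i$, for all large $n$. Fix such a sequence, with distinct $T_i$.

By (2.1) and (2.3), $\|F_0-L\|_{W_5}=O(h^2)\le r$. So (4.4), with $k=4$ and $A=1$, gives $\|\hat F_n-L\|_{W_4}\le A_0r$ for a constant $A_0$. Since $K$ is a symmetric probability density on $[-1,1]$, we have $K_h*L=L$, and hence
$$
\|\tilde F_{nh}-L\|_{W_3}\le\|\hat F_n-L\|_{W_4}\le A_0r. \tag{4.6}
$$

*The bootstrap sample.* Let $F_n:\mathbb R\to[0,1]$ be any nondecreasing, right-continuous functions, determined by the data, such that $\|F_n-L\|_{W_3}\le A_0r$ for large $n$. Draw the $\Delta_i^*$ with success probabilities $F_n(T_i)$. We show that, conditionally on the data,
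$$
n^{2/5}\,K_h*(\hat F_n^*-F_n)(t)\xrightarrow{\ \mathcal D\ }N(0,\sigma^2). \tag{4.7}
$$
By (2.2) and (4.6), the theorem is the case $F_n=\tilde F_{nh}$.

With conditional probability at least $1-2n^{-6}$, (4.3) holds for $F=F_n$ and $Y_i=\Delta_i^*$. On that event, (4.5) with $k=2$ and $A=A_0$ shows that the left side of (4.7) differs by at most $Cn^{2/5}r^2/h=o(1)$ from
$$
\sum_{i=1}^n\xi_{ni},\qquad \xi_{ni}=n^{-3/5}\psi(T_i)\{\Delta_i^*-F_n(T_i)\}.
$$
Given the data, the $\xi_{ni}$ are independent, centered and uniformly $O(n^{-2/5})$. Their variances add up to
$$
n^{-1/5}\int\psi^2F_n(1-F_n)\,d\mathbb G_n .
$$
Here $F_n\to F_0(t)$ uniformly on $W_1$. Moreover, by (4.1) and (4.2),
$$
n^{-1/5}\int\psi^2\,d\mathbb G_n=\frac{n^{-1/5}}{h}\int_{-1}^1\frac{K(v)^2}{g(t-hv)}\,dv+O\bigl(n^{-1/5}h^{-2}r^{3/2}\bigr)\longrightarrow\frac{1}{c\,g(t)}\int K(v)^2\,dv .
$$
So the total variance tends to $\sigma^2>0$. The Lindeberg condition holds because the summands tend to zero uniformly, and (4.7) follows. ∎

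### 4.2. Proofs of Theorem 2.2 and Corollary 2.1

By (4.6), we may take $F_n=\hat F_n$ in (4.7). This is Theorem 2.2.

For the corollary, let $x\in[0,M]$ and $h<M/2$. The function $u\mapsto\mathbb K_h^{bc}(u,x)$ is continuous and nondecreasing. It equals $0$ at $u=0$ and $1$ at $u=M$, and it coincides with $\mathbb K_h(u-x)$ on $[h,M-h]$.

Thus $\tilde F_{nh}^{bc}$, extended by constants outside $[0,M]$, is continuous and nondecreasing with values in $[0,1]$. It vanishes at $0$ and agrees with $\tilde F_{nh}$ on $W_3$ for large $n$. We may therefore take $F_n=\tilde F_{nh}^{bc}$ in (4.7). Since $t\in[h,M-h]$ for large $n$, (2.2) identifies the statistic of the corollary with $K_h*(\hat F_n^*-F_n)(t)$. ∎

### 4.3. Proof of Lemma 4.1

All order symbols below are uniform over the $F$, $T_i$ and $Y_i$ allowed in the lemma. By (4.2) and the assumptions on $g$, every interval $I\subset W_{k+1}$ satisfies
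$$
\mathbb G_n(I)=\{g(t)+O(h)\}\,|I|+O(r^{3/2}), \tag{4.8}
$$
where $|I|$ is its length. Define the residual measure and its distribution function by
$$
\rho(I)=n^{-1}\sum_{T_i\in I}\{Y_i-\hat F(T_i)\}=\varepsilon(I)+\int_I(F-\hat F)\,d\mathbb G_n,\qquad R(u)=\rho((-\infty,u]). \tag{4.9}
$$
The number $nR(T_{(j)})$ is the height of the $j$th point of the cumulative sum diagram above the convex minorant. The minorant touches the diagram at both ends and wherever its slope changes. Hence
$$
R\ge0,\qquad R(\pm\infty)=0,\qquad R(\tau-)=0\ \text{ at every jump point }\tau\text{ of }\hat F. \tag{4.10}
$$
For a given $u$, let $\tau$ be the last jump point of $\hat F$ in $(-\infty,u]$ and $\tau'$ the first in $(u,\infty)$. If there is none, put $\tau=-\infty$ or $\tau'=\infty$, respectively.

*Step 1: the MLE follows the line.* Let $u\in W_k$. On $I=[\tau,u+r]$ we have $\hat F\ge\hat F(u)$ and $F\le F(u+r)$. By (4.10), (4.9) and (4.3),
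$$
0\le R(u+r)=\rho(I)\le r^2+\{r+F(u+r)-\hat F(u)\}\,\mathbb G_n(I).
$$
On $J=(u-r,\tau')$ we have $\hat F\le\hat F(u)$ and $F\ge F(u-r)$, so likewise
$$
0\ge-R(u-r)=\rho(J)\ge-r^2+\{-r+F(u-r)-\hat F(u)\}\,\mathbb G_n(J).
$$
The intervals $I$ and $J$ contain $[u,u+r]$ and $(u-r,u]$, respectively. By (4.8), both have $\mathbb G_n$-measure at least $g(t)r/2$. Dividing by these measures gives
$$
F(u-r)-\{1+2/g(t)\}r\ \le\ \hat F(u)\ \le\ F(u+r)+\{1+2/g(t)\}r .
$$
Since $u\pm r\in W_{k+1}$, we have $|F(u\pm r)-L(u)|\le\{A+f_0(t)\}r$. This proves (4.4).

*Step 2: the cumulative residuals are small.* Let $u\in W_1$ and $v=\max(\tau,u-h)$. Both points lie in $W_2\subset W_k$, and $\hat F(v)=\hat F(u)$. So (4.4) gives
$$
f_0(t)(u-v)=L(u)-L(v)\le2Br .
$$
As $r=o(h)$, this forces $v=\tau$. The interval $I=[\tau,u]$ thus lies in $W_2$ and has length $O(r)$, and $\mathbb G_n(I)=O(r)$ by (4.8). On $I$ we have $|F-\hat F|\le(A+B)r$. Using (4.10), (4.9) and (4.3) again,
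$$
0\le R(u)=\rho(I)\le r^2+(1+A+B)\,r\,\mathbb G_n(I)=O(r^2). \tag{4.11}
$$

*Step 3: integration by parts.* Put $\phi=\psi\cdot(\hat F-F)$. Then $K_h*(\hat F-F)(t)=\int\phi\,dG$, and (4.9) gives the identity
$$
K_h*(\hat F-F)(t)-\int\psi\,d\varepsilon=-\int\psi\,d\rho-\int\phi\,d(\mathbb G_n-G).
$$
By (4.1) and (4.11), the first term on the right is $O(r^2/h)$.

The functions $\hat F$ and $F$ are monotone and within $O(r)$ of $L$ on $W_1$, so each has variation $O(h)$ there. Consequently
$$
V(\phi)\le V(\psi)\,\|\hat F-F\|_{W_1}+\|\psi\|_{W_1}\,O(h)=O(1).
$$
By (4.1) and (4.2), the second term is $O(r^{3/2})$. This is $o(r^2/h)$ because $h^2=o(r)$, and (4.5) follows. ∎
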